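\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sph}{{\mathbb S}^{d-1}}
\newcommand{\pt}{\partial}
\newcommand{\hD}{\sqrt{-\Delta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Fast Traveling Waves and Scattering for Half-Wave Equations]{Non-Existence of Fast Traveling Waves and of Scattering Solutions for Half-Wave Equations up to the Energy-Critical Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

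\begin{abstract}
We study the focusing half-wave equation
$$
i \pt_t u = \hD\, u - |u|^{p-1}u \quad \mbox{on $\R\times\R^d$}
$$
for powers up to the energy-critical value $(d+1)/(d-1)$. Bellazzini, Georgiev, Lenzmann and Visciglia excluded traveling waves $e^{i\omega t}Q(x-vt)$ with $|v|>1$ and $Q\in H^{1/2}(\R^d)$. They asked whether this remains true in the energy-critical case for $Q\in\dot H^{1/2}(\R^d)$. We prove that it does for $d=2,3$. We also prove that, for every $d\geq2$ and every speed $|v|\geq1$, the only locally bounded profile of finite energy is zero.

Our second result is that no nonzero solution scatters in $H^{1/2}(\R^d)$. For $d=2$ and $p>2$ we assume radial symmetry here. In particular, small data scattering fails for radial data in all dimensions, which answers another question of the same authors.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

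The subject of this paper is the half-wave equation
\be \tag{HW}\label{eq:HW}
i\pt_t u=\hD\,u-|u|^{p-1}u,\qquad (t,x)\in\R\times\R^d,
\ee
with a finite exponent $p$ in the range
\be\label{eq:p}
1<p\leq p_*,\qquad p_*=\frac{d+1}{d-1}\ \mbox{ if $d\geq2$},\qquad p_*=\infty\ \mbox{ if $d=1$}.
\ee
Its formally conserved quantities include
$$
E(u)=\frac12\|u\|_{\dot H^{1/2}}^2-\frac1{p+1}\|u\|_{L^{p+1}}^{p+1},\qquad M(u)=\|u\|_{L^2}^2 .
$$
By the {\em energy space} we mean $H^{1/2}(\R^d)$ if $p<p_*$, and $\dot H^{1/2}(\R^d)\subset L^{p_*+1}(\R^d)$ in the energy-critical case $p=p_*$. A {\em traveling solitary wave} is a solution $u(t,x)=e^{i\omega t}Q(x-vt)$ with $\omega\in\R$, $v\in\R^d$ and $Q$ in the energy space. Its profile is a distributional solution of
\be\label{eq:Q}
\hD\,Q+iv\cdot\nabla Q+\omega Q-|Q|^{p-1}Q=0 .
\ee

Such waves exist at all speeds $|v|<1$. They were constructed by Krieger, Lenzmann and Rapha\"el \cite{KLR} for $d=1$, $p=3$, and in general by Bellazzini, Georgiev, Lenzmann and Visciglia \cite{BGLV}. The latter paper is our starting point, and it contains two main results. First, \eqref{eq:Q} has no nonzero solution in $H^{1/2}(\R^d)$ if $|v|>1$, or if $|v|=1$ and $d=1$; see also \cite{BGV} for $d=1$, $p=4$. Second, there are arbitrarily small solutions of \eqref{eq:HW} that do not scatter. We strengthen both results, as follows.
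\begin{itemize}
\item No locally bounded profile of finite energy travels with speed $|v|\geq1$. This includes the energy-critical case, where the mass may be infinite.
\item Apart from a non-radial case in the plane, which we leave open, the only solution that scatters in $H^{1/2}(\R^d)$ is $u\equiv0$.
\end{itemize}

\subsection{Non-Existence of Traveling Solitary Waves in Energy Space}

Since $d=1$ is completely covered by \cite{BGLV}, we state our first theorem for $d\geq2$.

\begin{thm}\label{thm:nofast}
Let $d\geq2$, $1<p\leq p_*$, $\omega\in\R$ and $|v|\geq1$. Let $Q$ be a solution of \eqref{eq:Q} in the energy space. Then
$$
Q\equiv0
$$
in each of the following cases:
\begin{enumerate}
\item[(i)] $Q\in L^2(\R^d)$, which is automatic if $p<p_*$ or $\omega\neq0$;
\item[(ii)] $|v|>1$ and $d\in\{2,3\}$;
\item[(iii)] $Q\in L^\infty_{\mathrm{loc}}(\R^d)$.
\end{enumerate}
\end{thm}

\begin{remark}
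Case (i) confirms the expectation in \cite[Remark 1.2]{BGLV} concerning $|v|=1$, but it follows at once from the virial identity of that paper. The substance of the theorem is in (ii) and (iii) for $p=p_*$ and $\omega=0$. The problem for $\dot H^{1/2}$-profiles with $|v|>1$ was posed in \cite[Section 1.3]{BGLV}. A related rigidity result for the half-wave maps equation on the line is due to Lenzmann and Schikorra \cite{LS}.
\end{remark}

\begin{remark}
Hypothesis (iii) holds for every continuous profile and imposes nothing at infinity. We use it only to justify the local conservation of momentum (Lemma \ref{lem:stat}). Since $\hD+iv\cdot\nabla$ is not elliptic for $|v|\geq1$, we do not know whether (iii) is automatic. Thus, when $|v|=1$ or $d\geq4$, we do not exclude profiles that have infinite mass and also fail to be locally bounded.
\end{remark}

We now outline the proof. The argument of \cite{BGLV} rests on the identity
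\be\label{eq:virial}
\int_{\R^d}\Big(|v|-\frac{\xi_1}{|\xi|}\Big)|\widehat Q(\xi)|^2\,d\xi=0\qquad\mbox{for $v=|v|e_1$},
\ee
which is not available when $Q\notin L^2(\R^d)$. The task is to gain decay without a resolvent that has good bounds.

For $|v|>1$ we regard $x_1$ as a time variable. An explicit partial fraction decomposition splits $Q$ into an elliptic part and a solution of a half-wave equation in $d-1$ space dimensions. This gives exact formulas for the fluxes of mass and momentum through the hyperplanes $x_1=\mathrm{const}$. Both fluxes vanish, and this leads to integral inequalities on the real line which force decay. For $d\leq3$ the mass flux alone suffices.

For $|v|=1$ the decomposition degenerates, and we pass to the harmonic extension of $Q$, as was done for $d=1$ in \cite{BGV}. The boundary operator then becomes a Cauchy--Riemann operator. Holomorphic multipliers show that $\int_{|x_1|>R}|Q|^{p+1}$ cannot be $O(R^{-1-\delta})$ with $\delta>0$ unless $Q\equiv0$. Weighted Pohozaev identities in the transverse variables show that it does decay at such a rate.

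\subsection{Absence of Scattering Solutions}

The non-scattering solutions of \cite{BGLV} are traveling waves with speed close to one. Our second theorem shows that the failure of scattering is not tied to these special solutions.

\begin{thm}\label{thm:noscat}
Let $d\geq1$, let $p$ satisfy \eqref{eq:p}, and let $u\in C^0([0,\infty);H^{1/2}(\R^d))$ solve \eqref{eq:HW}. If $d=2$ and $p>2$, assume that $u(t)$ is radial for all $t$.
\begin{enumerate}
\item[(i)] If there is $\phi\in H^{1/2}(\R^d)$ such that
$$
\lim_{t\to+\infty}\|u(t)-e^{-it\hD}\phi\|_{H^{1/2}}=0,
$$
then $u\equiv0$.
\item[(ii)] If $p=p_*$ and the same holds with $\dot H^{1/2}$ in place of $H^{1/2}$, then $\phi=0$. If moreover $E(u(t))$ is constant, then $u\equiv0$.
\end{enumerate}
\end{thm}

\begin{remark}
It is asked in \cite[Remark 1.4]{BGLV} whether small data scattering in energy space holds for radial data. By Theorem \ref{thm:noscat} the answer is negative for all $d$ and $p$: no nonzero radial datum in $H^{1/2}(\R^d)$ gives rise to a solution that scatters in that space.
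\end{remark}

\begin{remark}
We do not know whether radial symmetry can be dropped for $d=2$ and $2<p\leq3$. The same range of powers causes a well-known difficulty for the Schr\"odinger equation on the line; see the discussion in \cite{MN}.
\end{remark}

Free half-waves decay like $t^{-(d-1)/2}$, so the potential $|u|^{p-1}$ is not integrable in time exactly when $p\leq p_*$. In other words, the energy-critical power is also the long-range threshold. We exploit this by the method of Glassey \cite{G}, which was adapted to Schr\"odinger equations by Strauss \cite{S} and Barab \cite{B}, and to the semirelativistic Hartree equation by Cho and Ozawa \cite{CO}. We follow the version without weights presented by Murphy and Nakanishi \cite{MN}, with Friedlander's radiation field \cite{F} in place of the Fourier transform. One additional point arises because radiation fields of half-waves contain only positive frequencies.

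\section{Traveling Solitary Waves with Speed $|v|>1$}\label{sec:super}

\subsection{Preliminaries}

This subsection applies to all $|v|\geq1$. After a rotation the velocity is $ve_1$ with a number $v\geq1$. We write $x=(x_1,y)$ and $\xi=(\xi_1,\xi')$ with $y,\xi'\in\R^n$, $n=d-1$, and we set
$$
L=\hD+iv\pt_1,\qquad \ell(\xi)=|\xi|-v\xi_1 .
$$
Scalar products are conjugate-linear in the first entry, the Fourier transform is unitary, and $\jb t=(1+t^2)^{1/2}$. We begin with a variant of \cite[Lemma 2.1]{BGLV} that allows a source term.

\begin{lem}\label{lem:virial}
Let $u\in H^{1/2}(\R^d)$ solve $Lu=Vu+G$, where $V\in L^d+L^\infty$ is real-valued and $\jb{x_1}G\in L^2$. Then
$$
\int_{\R^d}\Big(v-\frac{\xi_1}{|\xi|}\Big)|\widehat u|^2\,d\xi\leq2\|u\|_{L^2}\|x_1G\|_{L^2}.
$$
\end{lem}

\begin{proof}
Test the equation with $h^{-1}\sin(hx_1)u$ and take imaginary parts. The potential drops out, and we obtain
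$$
\frac12\re\int\frac{\ell(\xi)-\ell(\xi-he_1)}{h}\,\overline{\widehat u(\xi-he_1)}\,\widehat u(\xi)\,d\xi=\im\int\frac{\sin(hx_1)}h\,\overline uG\,dx .
$$
Since $\ell$ is Lipschitz, we can let $h\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nofast} in case (i)]
Apply Lemma \ref{lem:virial} with $u=Q$ and $G=0$. For $d\geq2$ the weight $v-\xi_1/|\xi|$ is positive almost everywhere, so $Q\equiv0$. If $p=p_*$ and $\omega\neq0$, then \eqref{eq:Q} shows that $Q\in\dot H^{1/2}\cap\dot H^{-1/2}\subset L^2$.
\end{proof}

In the rest of this section, in Section \ref{sec:sonic} and in the Appendix, we assume $p=p_*$ and $\omega=0$. Thus $Q\in\dot H^{1/2}(\R^d)$ and
\be\label{eq:LQ}
LQ=F:=|Q|^{p-1}Q\in L^r(\R^d),\qquad r=\frac{2d}{d+1},\qquad r'=p+1=\frac{2d}{d-1}.
\ee
We put $\rho=|Q|^{p+1}=|F|^r$. Implicit constants may depend on $d$, $v$, $Q$ and on fixed exponents.

Let $\chi$ be a smooth cutoff, $0\leq\chi\leq1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define $Q_\eps$ and $F_\eps=LQ_\eps$ by applying the multiplier $\chi(\eps|\xi|)(1-\chi(|\xi'|/\eps))$ to $Q$ and $F$. These functions lie in $H^k(\R^d)$ for all $k$, and as $\eps\to0$
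\be\label{eq:approx}
Q_\eps\to Q\ \mbox{ in $\dot H^{1/2}$ and in $L^{r'}$},\qquad F_\eps\to F\ \mbox{ in $L^r$}.
\ee

\subsection{Fluxes of Mass and Momentum}

Let $v>1$ for the remainder of this section. We write $t=x_1$, and $\|\cdot\|_m$ and $(\cdot,\cdot)$ denote the $L^m$-norm and the scalar product in $y\in\R^n$ at fixed $t$. Put
$$
\Lambda=\sqrt{-\Delta_y},\qquad\kappa=(v^2-1)^{-1/2},\qquad c=v\kappa^2 .
$$
Everything is based on the two formulas
\be\label{eq:partial}
\frac1{\ell(\xi)}=-\frac{c}{\xi_1-\kappa|\xi'|}-\frac{\kappa^2}{|\xi|+v\kappa|\xi'|},
\ee
\be\label{eq:spectral}
\frac{\kappa^2}{|\xi|+v\kappa|\xi'|}=\int_1^\infty\frac{2\lambda|\xi'|}{\xi_1^2+\lambda^2|\xi'|^2}\,d\mu(\lambda),\qquad d\mu=\frac{\kappa^2}\pi\frac{\sqrt{\lambda^2-1}}{\lambda^2+\kappa^2}\,d\lambda\lesssim\frac{d\lambda}\lambda .
\ee
The first follows from
$$
\xi_1^2-\kappa^2|\xi'|^2=\kappa^2(v^2\xi_1^2-|\xi|^2)=|\xi|^2-v^2\kappa^2|\xi'|^2 .
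$$
The second follows by substituting $\lambda^2=1+s^2$ and using $\int_0^\infty\frac{s^2\,ds}{(s^2+a^2)(s^2+b^2)}=\frac\pi{2(a+b)}$.

Let $W\in\dot H^{1/2}(\R^d)$ be obtained by applying the multiplier \eqref{eq:spectral} to $F$, and let $Z=Q+W$. By \eqref{eq:partial},
\be\label{eq:Z}
\pt_tZ=i\kappa\Lambda Z-icF .
\ee
By \eqref{eq:spectral},
\be\label{eq:W}
W=\int_1^\infty(A_\lambda^++A_\lambda^-)\,d\mu,\qquad A^\pm_\lambda(t)=\int_0^\infty e^{-\lambda s\Lambda}F(t\pm s)\,ds,
\ee
where
\be\label{eq:A}
\pt_tA_\lambda^\pm=\pm(\lambda\Lambda A_\lambda^\pm-F).
\ee
Formula \eqref{eq:W} is immediate for $F_\eps$, and it extends to $F$ by the second bound in \eqref{eq:A2} below.

For a function $g\geq0$ on $\R$ and $0<\gamma<1$, define
$$
I_\gamma g=|t|^{\gamma-1}*g,\qquad S_\gamma g(t)=\Big(\sum_{j\in\mathbb Z}\Big(2^{-j\gamma}\int_{2^j\leq|s|<2^{j+1}}g(t+s)\,ds\Big)^2\Big)^{1/2}.
$$
The operator $S_\gamma$ is monotone and subadditive, and
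\be\label{eq:S}
S_\gamma g\lesssim I_{1-\gamma}g,\qquad\|S_{1/r'}g\|_{L^\infty}\lesssim\|g\|_{L^r},\qquad\|S_{1-1/d}\,g\|_{L^\infty}\lesssim\|g\|_{L^{d,2}},
\ee
where $L^{d,2}$ is the Lorentz space. The second bound follows from H\"older's inequality and $r\leq2$. For the third, bound the $j$-th integral by $\int_0^{2^{j+1}}g^*$, with $g^*$ the decreasing rearrangement. We abbreviate
$$
f(t)=\|F(t)\|_r,\qquad\mbox{so that $f\in L^r(\R)$ and $f(t)^r=\int_{\R^n}\rho(t,y)\,dy$}.
$$

\begin{lem}\label{lem:A}
Let $m\in\{r,\frac{2d}{d+2}\}$, $\gamma=n(\frac1m-\frac12)$ and $g(t)=\|F(t)\|_m$. Then
\be\label{eq:A1}
\|A_\lambda^\pm(t)\|_2\lesssim\lambda^{-\gamma}S_\gamma g(t).
\ee
Moreover,
\be\label{eq:A2}
\|\Lambda^{1/2}A_\lambda^\pm(t)\|_2\lesssim\lambda^{-1+\frac1{2d}}I_{\frac1{2d}}f(t),\qquad\|A_\lambda^\pm(t)\|_{r'}\lesssim\lambda^{-1+\frac1d}I_{\frac1d}f(t).
\ee
These bounds hold for an arbitrary $F\in L^r(\R^d)$.
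\end{lem}

\begin{proof}
By Young's inequality for the Poisson kernel, $e^{-s\Lambda}$ maps $L^m$ to $L^{m'}$ with norm $\lesssim s^{-2\gamma}$. Write $S_\gamma g(t)^2=\sum_jc_j^2$ as in the definition. Then
$$
\|A_\lambda^\pm(t)\|_2^2\lesssim\int_0^\infty\!\!\int_0^\infty\frac{g(t\pm s)g(t\pm s')}{\lambda^{2\gamma}(s+s')^{2\gamma}}\,ds\,ds'\lesssim\lambda^{-2\gamma}\sum_{j,k}2^{-\gamma|j-k|}c_jc_k,
$$
which gives \eqref{eq:A1}. For \eqref{eq:A2} use $\|\Lambda^{1/2}e^{-s\Lambda}\|_{L^r\to L^2}\lesssim s^{-1+\frac1{2d}}$ and $\|e^{-s\Lambda}\|_{L^r\to L^{r'}}\lesssim s^{-1+\frac1d}$.
\end{proof}

The two values of $\gamma$ in the lemma are $1/r'$ and $1-1/d$. By the Hardy--Littlewood--Sobolev (HLS) inequality, $I_{1/(2d)}$ maps $L^r(\R)$ to $L^2(\R)$, and $I_{1/d}$ maps $L^r(\R)$ to $L^{r'}(\R)$. We now introduce
$$
q(t)=\|Q(t)\|_2+\|Z(t)\|_2,\qquad\nu(t)=\big\||Q(t)|^{p-1}\big\|_d .
$$
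Since $(p-1)d=p+1$, we have $\nu\in L^d(\R)$.

\begin{prop}\label{prop:flux}
For almost every $t$,
\be\label{eq:mass}
q\lesssim S_{1/r'}f\qquad\mbox{and}\qquad q\lesssim S_{1-1/d}(\nu q).
\ee
In particular, up to a null set, $q$ is bounded and tends to zero as $|t|\to\infty$. If $Q$ is locally bounded, then also
\be\label{eq:mom}
\|\Lambda^{1/2}Z\|_2^2\lesssim f^r+(I_{\frac1{2d}}f)^2\quad\mbox{for almost every $t$.}
\ee
\end{prop}

\begin{proof}
Consider the fluxes
\begin{align*}
\mathcal M(t)&=\frac1{2c}\|Z\|_2^2-\int_1^\infty\im(A_\lambda^+,A_\lambda^-)\,d\mu,\\
\mathcal P(t)&=\frac\kappa{2c}\|\Lambda^{1/2}Z\|_2^2-\int_1^\infty\lambda\re(\Lambda^{1/2}A_\lambda^+,\Lambda^{1/2}A_\lambda^-)\,d\mu .
\end{align*}
A subscript $\eps$ indicates the same objects built from $Q_\eps$ and $F_\eps$. For fixed $\eps$, every $H^k(\R^d)$-norm of $A^\pm_{\lambda,\eps}$ is $O(1/\lambda)$. Hence $\mathcal M_\eps,\mathcal P_\eps\in W^{1,1}(\R)$, and we may differentiate under the integral. Omitting the subscripts, we get from \eqref{eq:Z} and \eqref{eq:A} that
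\begin{align*}
\tfrac d{dt}\|Z\|_2^2&=2c\im(Z,F),&\tfrac d{dt}\im(A^+,A^-)&=\im(A^++A^-,F),\\
\kappa\tfrac d{dt}\|\Lambda^{1/2}Z\|_2^2&=2c\re(\pt_tZ,F),&\tfrac d{dt}\re(A^+,\lambda\Lambda A^-)&=\re(\pt_t(A^++A^-),F).
\end{align*}
Since $Z-W=Q$, it follows that
\be\label{eq:fluxder}
\mathcal M_\eps'=\im(Q_\eps,F_\eps),\qquad\mathcal P_\eps'=\re(\pt_tQ_\eps,F_\eps).
\ee

The function $\overline QF$ is real. Thus \eqref{eq:approx} gives
$$
\sup_t|\mathcal M_\eps(t)|\leq\|\im(\overline{Q_\eps}F_\eps)\|_{L^1(\R^d)}\to0 .
$$
By \eqref{eq:A1} and \eqref{eq:S},
$$
\sup_t\|A^\pm_{\lambda,\eps}(t)-A^\pm_\lambda(t)\|_2\lesssim\lambda^{-1/r'}\|F_\eps-F\|_{L^r(\R^d)} .
$$
Along a subsequence, $Z_\eps\to Z$ almost everywhere. Fatou's lemma therefore yields
$$
\|Z(t)\|_2^2\leq2c\int_1^\infty\|A_\lambda^+(t)\|_2\|A_\lambda^-(t)\|_2\,d\mu\quad\mbox{for almost every $t$}.
$$
Together with \eqref{eq:W} and \eqref{eq:A1}, this shows $q\lesssim S_\gamma g$ for both choices of $m$. For $m=\frac{2d}{d+2}$ we have $g\leq\nu q$ by H\"older's inequality, and \eqref{eq:mass} follows. The function $S_{1/r'}f$ is bounded. It vanishes at infinity if $f$ has compact support, and hence for all $f\in L^r(\R)$ by \eqref{eq:S}.

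Next, \eqref{eq:approx}, \eqref{eq:A2} and the HLS inequality show that $\mathcal P_\eps\to\mathcal P$ in $L^1(\R)$. If $Q$ is locally bounded, then \eqref{eq:fluxder} and Lemma \ref{lem:stat}(a) imply that $\mathcal P-f^r/(p+1)$ has zero distributional derivative. Being integrable, this function vanishes. Now \eqref{eq:mom} follows from \eqref{eq:A2}.
\end{proof}

\begin{lem}\label{lem:gain}
If $Q$ is locally bounded, then $q\in L^{s_0}(\R)$ for some $2<s_0<\infty$.
\end{lem}

\begin{proof}
Since $p=1+2/n$, the Gagliardo--Nirenberg inequality in $\R^n$ reads
$$
\|Z\|_{p+1}^{p+1}\lesssim\|Z\|_2^{p-1}\|\Lambda^{1/2}Z\|_2^2 .
$$
Using $Q=Z-W$, \eqref{eq:A2} and \eqref{eq:mom}, we find
$$
f^r=\|Q\|_{p+1}^{p+1}\lesssim q^{p-1}\big(f^r+(I_{\frac1{2d}}f)^2\big)+(I_{\frac1d}f)^{r'} .
$$
For large $|t|$ the factor $q^{p-1}$ is small, so the term $q^{p-1}f^r$ can be absorbed. We split $f$ at $|t|=R/2$ and apply the HLS inequality to the outer part. This gives
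$$
\|I_{\frac1{2d}}f\|_{L^2(|t|>R)}+\|I_{\frac1d}f\|_{L^{r'}(|t|>R)}\lesssim\|f\|_{L^r(|t|>R/2)}+R^{-1/r'}\int_{|t|<R/2}f\,dt .
$$
The right side is bounded in $R$, and $r'>2$. By H\"older's inequality on dyadic intervals, the numbers $b_k=(\int_{|t|>2^k}f^r)^{1/2}$ therefore satisfy
$$
b_k\lesssim2^{-k/r'}+\sum_{j=0}^k2^{-(k-j)/r'}b_j^{1+1/d},
$$
where we used $2/r=1+1/d$. By Lemma \ref{lem:iter}, they decay exponentially. Hence $f\in L^s(\R)$ for some $1<s<r$. Then $q\lesssim I_{1/r}f$ lies in $L^{s_0}(\R)$ with $1/s_0=1/s-1/r$. As $q$ is bounded, we may increase $s_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nofast} for $|v|>1$}

We first show that $\nu\in L^{d,2}(\R)$ if $d\leq3$. For $d=2$ this just says $\nu\in L^2$. For $d=3$ we have $p=2$, and Sobolev's inequality in $\R^2$ gives
$$
\nu(t)=\|Q(t)\|_3\lesssim\|\Lambda^{1/3}Q(t)\|_2\lesssim I_{1/6}k(t),\qquad k(t)=\big\|(|\pt_t|^{1/6}\Lambda^{1/3}Q)(t)\big\|_2 .
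$$
Here $k\in L^2(\R)$ because $Q\in\dot H^{1/2}(\R^3)$. By real interpolation of the HLS inequality, $I_{1/6}$ maps $L^2$ into $L^{3,2}$.

In case (ii) let $s_0=\infty$, and in case (iii) let $s_0$ be given by Lemma \ref{lem:gain}. In both cases $q\in L^{s_0}(\R)$. Fix any $2<s<\infty$. Following Brezis and Kato \cite{BK}, we split $\nu=\nu_1+\nu_2$ into nonnegative parts. We take $\nu_2$ bounded with compact support, and $\nu_1$ small in $L^d$, and also small in $L^{d,2}$ in case (ii). By \eqref{eq:mass},
$$
q\leq Tq+q_0,\qquad Th=CS_{1-1/d}(\nu_1h),\qquad q_0=CS_{1-1/d}(\nu_2q)\lesssim\jb t^{-1+1/d} .
$$
Note that $q_0\in L^s(\R)$. By \eqref{eq:S} and the HLS inequality, the splitting can be chosen so that $\|Th\|\leq\frac12\|h\|$ both in $L^s$ and in $L^{s_0}$. Since $T$ is monotone and subadditive,
$$
q\leq T^Nq+\sum_{k<N}T^kq_0\qquad\mbox{for all $N$}.
$$
The first term tends to zero in $L^{s_0}$, and the series converges in $L^s$. Thus $q\in L^s(\R)$ for every $s>2$. By H\"older's inequality, $\jb{x_1}^{-\delta}Q\in L^2(\R^d)$ for every $\delta>0$. Lemma \ref{lem:almost} now gives $Q\equiv0$. \hfill$\qed$

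\section{Traveling Solitary Waves with Speed $|v|=1$}\label{sec:sonic}

In this section $v=1$, and $Q\in\dot H^{1/2}\cap L^\infty_{\mathrm{loc}}$ solves \eqref{eq:LQ}.

\subsection{The Extended Problem}

Let $U(x,z)=e^{-z\hD}Q(x)$ be the harmonic extension of $Q$, so that $\nabla U\in L^2(\R^{d+1}_+)$. We write $X=(x,z)$, and we denote integrals over the half-space and over its boundary by $\int_+$ and $\int_\pt$. Put
$$
\zeta=x_1+iz,\qquad\Dc=\pt_z-i\pt_1=-2i\pt_{\bar\zeta},\qquad\alpha=|\Dc U|^2,\qquad e=|\nabla_yU|^2 .
$$
Equation \eqref{eq:LQ} means that
\be\label{eq:DU}
\Dc U=-\exp(-z\hD)F .
\ee
Since $(-\pt_z-i\pt_1)\Dc=-\pt_z^2-\pt_1^2$, integration by parts and density give
\be\label{eq:weak}
\int_+\big(\overline{\Dc\Phi}\,\Dc U+\overline{\nabla_y\Phi}\cdot\nabla_yU\big)=\int_\pt\overline\Phi F
\ee
for every $\Phi$ with $\nabla\Phi\in L^2(\R^{d+1}_+)$ and trace in $L^{p+1}$. The formal choice $\Phi=b\cdot\nabla_yU$ leads to the Pohozaev identity
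\begin{multline}\label{eq:poho}
\int_+\Big(\sum_{j,k}\pt_{y_j}b_k\re(\overline{\pt_{y_j}U}\pt_{y_k}U)+\re\big(\overline{\Dc b\cdot\nabla_yU}\,\Dc U\big)-\frac12(\dive_yb)(\alpha+e)\Big)\\
+\frac1{p+1}\int_\pt(\dive_yb)\rho=0 .
\end{multline}
By Lemma \ref{lem:stat}(b), it holds for all $b\in C^1(\overline{\R^{d+1}_+};\R^n)$ with bounded gradient.

For $R\geq1$ and $0<\sigma<1$ we measure decay by the quantities
\begin{align*}
\tau(R)&=\int_{|x|>R}\rho\,dx,&N(R)&=\int_\pt\frac{x_1^2}{x_1^2+R^2}\,\rho,\\
J(R)&=\int_{|X|>R/2}\alpha\,dX,&J_\sigma(R)&=\int_+\min\Big(1,\frac{|X|}R\Big)^\sigma\alpha .
\end{align*}
The next lemma takes the place of the virial identity \eqref{eq:virial}.

\begin{lem}\label{lem:holo}
We have $\int_{|\zeta|>R/2}e\,dX\leq9N(R)$. If $RN(R)\to0$ as $R\to\infty$, then $Q\equiv0$.
\end{lem}

\begin{proof}
The function $g=\zeta/(\zeta+iR)$ is bounded and satisfies $\Dc g=0$. Let $U_\eps$ be the extension of $Q_\eps$. Apply \eqref{eq:weak} for the pair $(U_\eps,F_\eps)$ with $\Phi=gU_\eps$, let $\eps\to0$, and take real parts. The result is
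$$
\int_+\frac{|\zeta|^2+zR}{|\zeta+iR|^2}\,(\alpha+e)=N(R).
$$
The weight on the left is at least $1/9$ for $|\zeta|\geq R/2$. Moreover, Fatou's lemma gives $\int_+ze\leq\liminf_{R\to\infty}RN(R)$. If this limit is zero, then $Q$ is independent of $y$. Since $Q\in L^{p+1}(\R^d)$, it vanishes.
\end{proof}

\subsection{Tail Estimates}

We now bound the tails of $\rho$ by those of $\alpha$, first in $y$ and then in $x_1$. Let $\theta_n=0$ for $n\leq2$ and $\theta_n=(n-2)/2$ for $n\geq3$.

\begin{lem}\label{lem:trans}
For $0<\sigma<1$ and $R\geq1$,
$$
\int_{|y|>R}\rho\,dx+\int_{R\leq|y|\leq2R}\Big(e+\theta_n\frac{|U|^2}{|y|^2}\Big)dX\lesssim J_\sigma(R).
$$
\end{lem}

\begin{proof}
Write $s=|y|$. For a small $\delta>0$ to be fixed below, let
$$
w=\Big(\frac{s^\delta}{R^\delta+s^\delta}\Big)^{\sigma/\delta},\qquad\lambda=\frac{sw'}w=\frac{\sigma R^\delta}{R^\delta+s^\delta},\qquad m=n-2+\lambda .
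$$
Then $0<\lambda\leq\sigma$, and both $s\pt_s\lambda$ and $(s\pt_s)^2\lambda$ are $O(\delta)$. Also $w\leq\min(1,s/R)^\sigma$. For fixed $\delta$ we have $w\gtrsim1$ on $s\geq R$ and $\lambda\gtrsim1$ on $s\leq2R$. Identity \eqref{eq:poho} with $b=wy$ gives
\be\label{eq:P1}
\int_+w\Big(\lambda|\pt_sU|^2-\frac m2e\Big)+\int_\pt\frac{n+\lambda}{p+1}\,w\rho=\int_+\frac{n+\lambda}2\,w\alpha\lesssim J_\sigma(R).
\ee
If $n=1$, the first integrand equals $\frac12(1+\lambda)we$, and we are done.

Let $n\geq2$. If $n\geq3$, put $V=U$. If $n=2$, put $V=U-U_0$, where $U_0$ is the average of $U$ over the circles $|y|=s$. By the inequalities of Hardy and Wirtinger, respectively, $V/s\in L^2(\R^{d+1}_+)$. This justifies the integrations by parts below. Set
$$
\eta=\frac{1-\sigma}4,\qquad h=\Big(\frac m2+\eta\Big)w,
$$
$$
B=\int_+\Big(\lambda w|\pt_sV|^2+\eta w|\nabla_yV|^2-\frac12(\Delta_yh)|V|^2\Big).
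$$

{\em Step 1: An upper bound for $B$.} The real part of \eqref{eq:weak} with $\Phi=hV$ is
\be\label{eq:E1}
\int_+\Big(h|\Dc V|^2+h|\nabla_yV|^2-\frac12(\Delta_yh)|V|^2\Big)=\re\int_\pt h\overline VF .
\ee
For $n=2$ we used here the orthogonality of $U_0$ and $V$ on circles. The right side equals $\int_\pt h\rho$ if $n\geq3$. If $n=2$, it is at most $2\int_\pt h\rho$, by the inequalities of H\"older and Jensen. Since $\frac1{p+1}=\frac n{2(n+1)}$, we have
$$
\frac{n+\lambda}{p+1}-\frac hw=1-\frac{n+\lambda}{2(n+1)}-\eta\geq\frac14\qquad\mbox{if $n\geq3$},
$$
$$
\frac{n+\lambda}{p+1}-\frac{2h}w=\frac{2(1-\lambda)}3-2\eta\geq\frac{1-\sigma}6\qquad\mbox{if $n=2$}.
$$
Adding \eqref{eq:P1} and \eqref{eq:E1}, we obtain
\be\label{eq:Bup}
B+\int_+\frac\lambda2w|\pt_s(U-V)|^2+\frac{1-\sigma}6\int_\pt w\rho\lesssim J_\sigma(R).
\ee

{\em Step 2: A lower bound for $B$.} Expanding $\int_+(\lambda+\eta)w|\pt_sV+\frac m{2s}V|^2\geq0$ and integrating by parts in $s$, we get
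$$
\int_+(\lambda+\eta)w|\pt_sV|^2\geq\int_+\Big((\lambda+\eta)\frac{m^2}4-C\delta\Big)\frac{w|V|^2}{s^2}.
$$
Furthermore,
$$
s^2\Delta_yh=\big((s\pt_s)^2+(n-2)s\pt_s\big)h=\Big(\Big(\frac m2+\eta\Big)\lambda m+O(\delta)\Big)w .
$$
If $n=2$, the angular part of $\nabla_yV$ contributes at least $\eta\int_+w|V|^2/s^2$ to $B$. As $m(m-2\lambda)=(n-2)^2-\lambda^2$, we arrive at
$$
B\geq\int_+\Big(\eta\,\frac{k_n-\lambda^2}4-C\delta\Big)\frac{w|V|^2}{s^2},
$$
with $k_2=4$ and $k_n=(n-2)^2$ for $n\geq3$. In both cases $k_n-\lambda^2\geq1-\sigma^2$. We fix $\delta$, independently of $R$, so small that $B\gtrsim\int_+w|V|^2/s^2$. Since $|\Delta_yh|\lesssim w/s^2$, the definition of $B$ then gives $B\gtrsim\int_+w|\nabla_yV|^2$ as well. The lemma now follows from \eqref{eq:Bup}.
\end{proof}

\begin{lem}\label{lem:long}
For $0<\sigma<1$ and $Y\geq R\geq1$,
$$
\int_{|x_1|>R}\rho\,dx\lesssim J_\sigma(Y)+J(R)+\frac YR\sqrt{N(R)J(R)} .
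$$
\end{lem}

\begin{proof}
Let $w=(1-\chi(2|\zeta|/R))\,\chi(|y|/Y)$. We add \eqref{eq:poho} with $b=wy$ and the real part of \eqref{eq:weak} with $\Phi=\theta_nwU$. The terms that involve neither $\alpha$ nor a derivative of $w$ are
$$
\Big(1-\frac n2+\theta_n\Big)\int_+we+\Big(\frac n{p+1}-\theta_n\Big)\int_\pt w\rho .
$$
The first coefficient is nonnegative. The second is positive, and equals $\frac{n+2}{2(n+1)}$ for $n\geq2$.

The terms with $\alpha$ are $O(J(R))$. The remaining terms with $\nabla_yw$ are supported in $Y\leq|y|\leq2Y$, and they are $O(J_\sigma(Y))$ by Lemma \ref{lem:trans}. The terms with $\Dc w$ are bounded by a multiple of
$$
\frac1R\int_{|\zeta|>R/2,\ |y|<2Y}\big(Y|\nabla_yU|+\theta_n|U|\big)|\Dc U|\,dX\lesssim\frac YR\Big(\int_{|\zeta|>R/2}e\,dX\Big)^{1/2}J(R)^{1/2}.
$$
For $n\geq3$ we used here Hardy's inequality in $y$ at fixed $\zeta$. By Lemma \ref{lem:holo}, the claimed bound thus holds for $\int_\pt w\rho$. The region $|y|>Y$ is covered by Lemma \ref{lem:trans}.
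\end{proof}

\subsection{Proof of Theorem \ref{thm:nofast} for $|v|=1$}

\subsubsection*{Step 1: We have $\tau(R)+N(R)\lesssim R^{-\beta}$ for every $\beta<1$}
The Poisson extension maps $L^r(\R^d)\subset\dot H^{-1/2}(\R^d)$ boundedly into $L^2(\R^{d+1}_+)$, and its kernel satisfies $P(X)\lesssim|X|^{-d}$. Splitting $F$ at $|x|=R/4$ in \eqref{eq:DU}, we obtain
\be\label{eq:J}
J(R)^{1/2}\lesssim\|F\|_{L^r(|x|>R/4)}+R^{-\frac{d-1}2}\int_{|x|<R/4}|F|\,dx .
\ee
Let $b_k=\tau(2^k)$. Since $d/r'=(d-1)/2$, H\"older's inequality on dyadic shells gives
\be\label{eq:Jk}
J(2^k)^{1/2}\lesssim2^{-\frac{d-1}2k}+\sum_{j=0}^k2^{-\frac{d-1}2(k-j)}b_j^{1/r}.
\ee
Fix $\beta<\sigma<1$. Then $\sigma<d-1$, so \eqref{eq:Jk} and the Cauchy--Schwarz inequality yield
$$
J_\sigma(2^k)\lesssim2^{-\sigma k}+\sum_{j=0}^k2^{-\sigma(k-j)}J(2^j)\lesssim2^{-\sigma k}+\sum_{j=0}^k2^{-\sigma(k-j)}b_j^{1+1/d}.
$$
Directly from the definition of $N$,
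\be\label{eq:Nk}
N(2^k)\lesssim2^{-\sigma k}+\sum_{j=0}^k2^{-\sigma(k-j)}b_j .
\ee
We apply Lemma \ref{lem:trans}, and Lemma \ref{lem:long} with $Y=R$. As $J\lesssim J_\sigma$, they show that
$$
\tau(2R)\leq\eta N(R)+C_\eta J_\sigma(R)\qquad\mbox{for every $\eta>0$}.
$$
Lemma \ref{lem:iter} now gives $b_k\lesssim2^{-\beta k}$, and the bound for $N$ follows from \eqref{eq:Nk}.

\subsubsection*{Step 2: We have $J(R)\lesssim R^{-\beta(1+1/d)}$ for every $\beta<1$}
For $d\geq3$ this follows from Step 1 and \eqref{eq:Jk}, because $1/r<(d-1)/2$.

Let $d=2$, so that $r=4/3$, and let $\beta>2/3$. By Step 1 and H\"older's inequality, $F\in L^1(\R^2)$ and
\be\label{eq:F1}
\int_{|x|>R/4}|F|\,dx+\frac1R\int_{|x|<R/4}|x||F|\,dx\lesssim R^{\frac12-\frac34\beta}.
\ee
We claim that $\int F=0$. The argument is of the kind used by Gravejat \cite{Gr} for the Gross--Pitaevskii equation. The function $\widehat F$ is continuous, and $\widehat F/\ell=\widehat Q$ is locally square integrable away from the origin. Near each point of the ray $\{\xi_1>0,\ \xi_2=0\}$, the symbol $\ell$ is comparable to $\xi_2^2$. Hence $\widehat F$ vanishes on this ray, and therefore at the origin.

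For $|X|>R/2$, the Poisson extension of $F1_{|x|<R/4}$ consequently equals
$$
\int_{|x'|<R/4}\big(P(x-x',z)-P(x,z)\big)F(x')\,dx'-P(x,z)\int_{|x'|>R/4}F(x')\,dx' .
$$
By \eqref{eq:F1} and $|\nabla P|\lesssim|X|^{-3}$, this is $O(|X|^{-2}R^{\frac12-\frac34\beta})$. So the last term in \eqref{eq:J} can be replaced by $R^{-3\beta/4}$. The first term obeys the same bound by Step 1, and Step 2 follows.

\subsubsection*{Step 3: Conclusion}
Take $\sigma=\beta$. By Step 2, $J_\beta(Y)\lesssim Y^{-\beta}$. Lemma \ref{lem:long} with $Y=R^{1+\frac1{4d}}$ gives
$$
\int_{|x_1|>R}\rho\,dx\lesssim R^{-\beta(1+\frac1{4d})}+R^{-\beta(1+\frac1d)}+R^{\frac1{4d}-\beta(1+\frac1{2d})}.
$$
If $\beta$ is close enough to $1$, all three exponents are less than $-1$. Then $RN(R)\to0$, and $Q\equiv0$ by Lemma \ref{lem:holo}. This finishes the proof of Theorem \ref{thm:nofast}. \hfill$\qed$

\section{Absence of Scattering Solutions}

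From now on $t$ denotes time again, $d\geq1$, and $p$ satisfies \eqref{eq:p}.

\subsection{Preliminaries}

For a function $f(t,x)$, let
$$
f^\sharp(t,s,\theta)=(t+s)^{\frac{d-1}2}f(t,(t+s)\theta)\quad\mbox{for $s>-t$, $\theta\in\Sph$},
$$
and $f^\sharp=0$ for $s\leq-t$. At fixed $t$, this is an isometry from $L^2(\R^d)$ into $L^2(\R\times\Sph)$. By Plancherel's theorem, so is the map to the radiation field,
$$
\mathcal T\phi(s,\theta)=\frac{e^{-i\pi(d-1)/4}}{\sqrt{2\pi}}\int_0^\infty e^{is\lambda}\lambda^{\frac{d-1}2}\widehat\phi(\lambda\theta)\,d\lambda .
$$
Let $L^2_+$ be the space of functions in $L^2(\R)$ with spectrum in $[0,\infty)$. If $\phi\in H^{1/2}(\R^d)$, then $\mathcal T\phi(\cdot,\theta)\in H^{1/2}(\R)\cap L^2_+$ for almost every $\theta$.

Suppose that $\psi(t)=e^{-it\hD}\psi_0$ with $\widehat{\psi_0}\in C_c^\infty(\R^d\setminus\{0\})$. Stationary phase on the sphere (not needed if $d=1$) and integration by parts in $|\xi|$ give the following standard facts. As $t\to\infty$, we have $\psi^\sharp(t)\to\mathcal T\psi_0$ pointwise. For $t\geq1$ and every $K$,
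\be\label{eq:psi}
|\psi^\sharp(t,s,\theta)|\lesssim_K\jb s^{-K}\ \mbox{ if $s\geq-t/2$},\qquad|\psi(t,x)|\lesssim_Kt^{-K}\ \mbox{ if $|x|\leq t/2$}.
\ee
By density it follows that
\be\label{eq:rad}
(e^{-it\hD}\phi)^\sharp\to\mathcal T\phi\quad\mbox{in $L^2(\R\times\Sph)$ for every $\phi\in L^2(\R^d)$.}
\ee

\subsection{Proof of Theorem \ref{thm:noscat}}

Since $u\in C^0(H^{1/2})\cap C^1(H^{-1/2})$, the mass $M(u(t))$ is conserved. In both cases (i) and (ii) we therefore have $\phi\in H^{1/2}$, and $u(t)$ is bounded in $H^{1/2}$. The difference $w(t)=u(t)-e^{-it\hD}\phi$ is bounded in $L^2$ and tends to zero in $\dot H^{1/2}$. Put $\Phi=\mathcal T\phi$.

\subsubsection*{Step 1: Convergence near the light cone}
Let $K\geq S>0$. We split $w$ into its average over balls of radius $K$ and the remainder. Such a ball meets the shell $||x|-t|<S$ in a set of measure $O(SK^{d-1})$. Hence
$$
\int_{||x|-t|<S}|w(t)|^2\,dx\lesssim\frac SK\|w(t)\|_{L^2}^2+K\|w(t)\|_{\dot H^{1/2}}^2 .
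$$
Let $t\to\infty$ and then $K\to\infty$. In view of \eqref{eq:rad}, we get $u^\sharp(t)\to\Phi$ in $L^2_{\mathrm{loc}}(\R\times\Sph)$.

Put $m=2$ if $p\leq2$, and $m=2p$ if $p>2$. We claim that $u^\sharp(t)$ is bounded in $L^m(\{s>-t/2\})$ for $t\geq4$. Only the case $p>2$ needs an argument, and then $d\leq2$. For $d=1$ we use $H^{1/2}(\R)\subset L^m(\R)$. For $d=2$, the map $f\mapsto(1-\chi(\varrho))\varrho^{1/2}f(\varrho)1_{\varrho>0}$, with $\varrho=|x|$, is bounded from $H^k_{\mathrm{rad}}(\R^2)$ to $H^k(\R)$ for $k=0,1$. By interpolation it is bounded for $k=1/2$, and the same embedding applies.

Consequently, $|u^\sharp|^{p-1}u^\sharp$ is bounded in $L^{m/p}(\{s>-t/2\})$ and converges to $|\Phi|^{p-1}\Phi$ in $L^1_{\mathrm{loc}}$.

\subsubsection*{Step 2: Glassey's argument}
Let $\psi$ be as in \eqref{eq:psi}, and let $\beta=(d-1)(p-1)/2$. By \eqref{eq:p} we have $\beta\leq1$. From \eqref{eq:HW} and \eqref{eq:psi},
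\begin{align*}
t^\beta\frac d{dt}\int_{\R^d}\overline\psi u\,dx&=it^\beta\int_{\R^d}\overline\psi\,|u|^{p-1}u\,dx\\
&=i\iint_{s>-t/2}\Big(\frac t{t+s}\Big)^\beta\,\overline{\psi^\sharp}\,|u^\sharp|^{p-1}u^\sharp\,ds\,d\theta+o(1).
\end{align*}
By Step 1 and \eqref{eq:psi}, the right side converges as $t\to\infty$. The limit must be zero, because $\int\overline\psi u$ is bounded and $t^{-\beta}$ is not integrable at infinity. Therefore
\be\label{eq:orth}
\iint_{\R\times\Sph}\overline{\mathcal T\psi_0}\,|\Phi|^{p-1}\Phi\,ds\,d\theta=0 .
\ee

\subsubsection*{Step 3: Conclusion}
The functions $\mathcal T\psi_0$ include all products $k(s)\eta(\theta)$ with $\widehat k\in C_c^\infty(0,\infty)$ and $\eta$ smooth. Let $k$ run through a countable family that is dense in $L^2_+$. For almost every $\theta$ we have $\Phi(\cdot,\theta)\in H^{1/2}(\R)\subset L^{2p}(\R)$. Hence \eqref{eq:orth} shows that $|\Phi|^{p-1}\Phi(\cdot,\theta)$ is orthogonal to $L^2_+$ for almost every $\theta$. But $\Phi(\cdot,\theta)$ itself lies in $L^2_+$, so $\int|\Phi(s,\theta)|^{p+1}ds=0$. Thus $\Phi=0$, and so $\phi=0$.

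In case (i), conservation of mass gives $u\equiv0$. In case (ii) we have $\|u(t)\|_{\dot H^{1/2}}\to0$. If the energy is conserved, it is therefore zero. By Sobolev's inequality, $\|u(t)\|_{\dot H^{1/2}}$ then takes values in $\{0\}\cup[c_0,\infty)$ for some $c_0>0$. By continuity in $t$ we conclude that $u\equiv0$. \hfill$\qed$

\appendix

\section{Some Technical Results}

In the first two lemmas, $Q\in\dot H^{1/2}(\R^d)$ solves \eqref{eq:LQ}. The proof of the first is a commutator argument in the style of Constantin, E and Titi \cite{CET}.

\begin{lem}\label{lem:stat}
Suppose that $Q$ is locally bounded.
\begin{enumerate}
\item[(a)] For every real $\varphi\in C_c^\infty(\R)$,
$$
\lim_{\eps\to0}\re\int\varphi(x_1)\,\overline{\pt_1Q_\eps}\,F_\eps\,dx=-\frac1{p+1}\int\varphi'(x_1)\rho\,dx .
$$
\item[(b)] If $v=1$, then \eqref{eq:poho} holds for all $b\in C^1(\overline{\R^{d+1}_+};\R^n)$ with bounded gradient.
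\end{enumerate}
\end{lem}

\begin{proof}
Let $Q^\delta$ and $F^\delta=LQ^\delta$ be the convolutions of $Q$ and $F$ with a standard mollifier supported in $|x|\leq\delta$. By dominated convergence in Fourier space, $\|Q(\cdot+h)-Q\|_{L^2}=o(|h|^{1/2})$ as $h\to0$. Hence $\|\nabla Q^\delta\|_{L^2}=o(\delta^{-1/2})$. The nonlinearity is Lipschitz on bounded sets. Thus, for each compact set $K$,
$$
\|F^\delta-F\|_{L^2(K)}+\big\|F-|Q^\delta|^{p-1}Q^\delta\big\|_{L^2(K)}=o(\delta^{1/2}).
$$
For real $g\in C^1_c(\R^d)$ we can therefore replace $F^\delta$ by $|Q^\delta|^{p-1}Q^\delta$ in the following integral, and the chain rule gives
\be\label{eq:cet}
\lim_{\delta\to0}\re\int g\,\overline{\pt_jQ^\delta}\,F^\delta\,dx=-\frac1{p+1}\int(\pt_jg)\rho\,dx .
\ee

To prove (b), assume first that $b$ has compact support. Let $U^\delta$ be the harmonic extension of $Q^\delta$, which is smooth up to the boundary. Use \eqref{eq:weak} for the pair $(U^\delta,F^\delta)$ with $\Phi=b\cdot\nabla_yU^\delta$, take real parts, and integrate by parts in $y$. Since $\nabla U^\delta\to\nabla U$ in $L^2$, \eqref{eq:cet} yields \eqref{eq:poho}. For general $b$, apply this to $\chi(|X|/R)b$, whose gradient is bounded uniformly in $R\geq1$, and let $R\to\infty$.

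To prove (a), let $g$ be a real $C^1$-function on the closed half-space with bounded gradient. For $u\in\dot H^{1/2}$ with harmonic extension $\widetilde u$, put
$$
\mathcal B_g(u)=\int_+\Big(\re\big(\overline{\pt_1\widetilde u}\,\nabla g\cdot\nabla\widetilde u\big)-\frac12(\pt_1g)|\nabla\widetilde u|^2\Big).
$$
This is a continuous quadratic form on $\dot H^{1/2}$. Green's formula and $\re(\overline{\pt_1u}\,iv\pt_1u)=0$ show that
$$
\mathcal B_g(u)=\re\int_\pt g\,\overline{\pt_1u}\,Lu
$$
if $u=Q^\delta$ and $g$ has compact support, and also if $u=Q_\eps$ and $g=\varphi(x_1)$. The first case and \eqref{eq:cet} give $\mathcal B_g(Q)=-\frac1{p+1}\int_\pt(\pt_1g)\rho$. The cutoff argument above extends this formula to $g=\varphi(x_1)$. Now (a) follows from the second case and $\mathcal B_\varphi(Q_\eps)\to\mathcal B_\varphi(Q)$.
\end{proof}

\begin{lem}\label{lem:almost}
If $v>1$ and $\jb{x_1}^{-\delta}Q\in L^2(\R^d)$ for every $\delta>0$, then $Q\equiv0$.
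\end{lem}

\begin{proof}
Write $t=x_1$. Let $0<\delta<1/4$, $\varphi(t)=\jb t^{-\delta}$ and $u=\varphi Q\in L^2$. We have
$$
\int_{\R^n}\frac{dy}{|x|^{d+1}}=\frac C{t^2},\qquad\int_\R\frac{|\varphi(t)-\varphi(t')|^2}{|t-t'|^2}\,dt\lesssim\varphi(t')^2 .
$$
Hence the Gagliardo seminorm of $u$ is finite, and $u\in H^{1/2}(\R^d)$.

The function $u$ solves $Lu=|Q|^{p-1}u+G$ with $G=[L,\varphi]Q$. Let $a=\varphi'/\varphi$, so that $\jb t|a|\leq\delta$, and let $\mathcal R_1$ be the first Riesz transform. The singular integral formula for $\hD$ gives
$$
G(x)=a(t)(ivu+\mathcal R_1u)(x)+c_d\int_{\R^d}\frac{K(t,t')}{|x-x'|^{d+1}}\,u(x')\,dx',
$$
where
$$
K(t,t')=\frac{\varphi(t)}{\varphi(t')}-1-a(t)(t-t').
$$
We claim that
$$
\frac{\jb t|K(t,t')|}{|t-t'|^2}\lesssim\delta\,\frac{1+\big|\log(\jb t/\jb{t'})\big|}{\jb t+\jb{t'}} .
$$
For $|t-t'|\leq\jb t/2$ this follows from Taylor's formula in $t'$. Otherwise $|t-t'|\gtrsim\jb t+\jb{t'}$, and we use $|s^\delta-1|\leq\delta|\log s|\max(1,s)$ with $s=\jb{t'}/\jb t$.

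By Young's inequality in $y$ and Schur's test in $t$ with the weight $\jb t^{-1/2}$, we get $\|\jb tG\|_{L^2}\leq C\delta\|u\|_{L^2}$, with $C$ independent of $\delta$. Lemma \ref{lem:virial} yields
$$
(v-1)\|u\|_{L^2}^2\leq2C\delta\|u\|_{L^2}^2 .
$$
For small $\delta$ this forces $u\equiv0$.
\end{proof}

\begin{lem}\label{lem:iter}
Let $\sigma>0$, and let $b_k\geq0$ tend to zero. Suppose that for every $\eta>0$ there is $C_\eta$ such that
$$
b_k\leq C_\eta2^{-\sigma k}+\sum_{j=0}^k2^{-\sigma(k-j)}\big(\eta+C_\eta b_j^{1/d}\big)b_j\qquad\mbox{for all $k\geq0$}.
$$
Then $b_k\lesssim2^{-\beta k}$ for every $\beta<\sigma$.
\end{lem}

\begin{proof}
Choose $\eta$ with $2\eta\sum_{l\geq0}2^{-(\sigma-\beta)l}\leq1/2$. We have $C_\eta b_j^{1/d}\leq\eta$ for all but finitely many $j$. Therefore
$$
2^{\beta k}b_k\leq C+\frac12\max_{j\leq k}2^{\beta j}b_j
$$
with $C$ independent of $k$. It follows that $2^{\beta k}b_k\leq2C$.
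\end{proof}

\end{document}
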